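\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[noautoscale]{youngtab}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
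\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{On the Foulkes--Howe map for several binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the map which sends binary forms $g_1,\dots,g_r$ with product $G$ to the forms $G^m/g_1,\dots,G^m/g_r$. For $r=1$ the pull-back along it is the Foulkes--Howe map, which Raicu, Sam, Weyman and Yang recently showed to have maximal rank. We prove, for every $r$, that the pull-back is injective in all multidegrees below $(\deg g_1,\dots,\deg g_r)$ and surjective in all multidegrees above it.

As a result, the Foulkes-type inequality for $SL_2$ extends from symmetric powers to all Schur functors: if the Young diagram $\mu$ is obtained by placing $k$ rows of equal length on top of $\lambda$, then $\bS_\lambda(\Sym^{m\abs{\mu}-k-1}\bC^2)$ embeds into $\bS_\mu(\Sym^{m\abs{\lambda}+k-1}\bC^2)$ for every $m\geq 1$. We also obtain an analogue for plane partitions of the divisible case of the Bergeron--Zanello conjecture.

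The proof makes the exponent $m$ into a complex parameter, and yields an explicit determinant formula.
\end{abstract}
\maketitle

\section{Introduction}

Let $V_d$ be the space of binary forms of degree $d$. Hermite reciprocity states that the $SL_2$-representations $\Sym^aV_d$ and $\Sym^dV_a$ are isomorphic. Foulkes \cite{F} asked what remains of this symmetry for forms in more variables, where he expected an inclusion instead of an isomorphism. Inclusions of the same kind are expected already for binary forms, when one compares two different factorizations of an integer. Namely, if $ad=bc$ and $a$ is the smallest of the four numbers, then $\Sym^aV_d$ should embed into $\Sym^bV_c$. In terms of characters, the difference of the corresponding Gaussian polynomials should have non-negative coefficients (F.~Bergeron, \cite{B}), and these should form a unimodal sequence (F.~Zanello, \cite{Z}).

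In the divisible case there is a natural candidate for the embedding. Raising a form of degree $b$ to the power $h$ induces the Foulkes--Howe map
$$\Sym^a V_{hb}\longrightarrow \Sym^{ha}V_b .$$
A.~Abdesselam and J.~Chipalkatti studied this map for $b=2$ in \cite{AC}, and conjectured that it is injective for $a\leq b$ and surjective for $a\geq b$. The conjecture was proved by C.~Raicu, S.~Sam, J.~Weyman and F.~Yang in \cite{RSWY}, by means of a self-duality for certain complexes of sheaves on $\bP^b$. The same question had been raised in \cite{GEA}, in the study of the entanglement of Laughlin states.

Symmetric powers are only one family of Schur functors $\bS_\lambda$. The isomorphisms between representations of the form $\bS_\lambda V_d$ were studied systematically by R.~Paget and M.~Wildon in \cite{PW}. It is natural to ask whether the maximal rank theorem, and the inclusion which it provides, have counterparts for an arbitrary Young diagram $\lambda$.

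In this paper we give a positive answer. The Foulkes--Howe map has to be replaced by a multigraded map, attached to several binary forms at once. We do not use the theorem of \cite{RSWY}, which is the case of a single form.

\subsection{Summary of the results}

Fix integers $m,r\geq 1$. For $\ba=(a_1,\dots,a_r)\in\bZ_{\geq0}^r$ put $\abs{\ba}=\sum_c a_c$, and write $\ba\leq\bb$ if $a_c\leq b_c$ for all $c$. Consider the polynomial map
\begin{equation}\label{eq:power_map}
\bigoplus_{c=1}^r V_{b_c}\longrightarrow\bigoplus_{c=1}^r V_{m\abs{\bb}-b_c},\qquad (g_1,\dots,g_r)\longmapsto\Big(\frac{G^m}{g_1},\dots,\frac{G^m}{g_r}\Big),\quad G=g_1\cdots g_r .
\end{equation}

\begin{notation}
We denote by $\alpha_{\ba,\bb}$ the pull-back along \eqref{eq:power_map} of polynomial functions of multidegree $\ba$. Since $V_d^*\cong V_d$, it is a morphism of $SL_2$-representations
$$\alpha_{\ba,\bb}:\ \bigotimes_{c=1}^r\Sym^{a_c}V_{m\abs{\bb}-b_c}\longrightarrow\bigotimes_{c=1}^r\Sym^{m\abs{\ba}-a_c}V_{b_c}.$$
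\end{notation}

For $r=1$ this is the Foulkes--Howe map with $h=m-1$. Our main result is the following.

\begin{introtheorem}\label{thm:max_rank}
The map $\alpha_{\ba,\bb}$ is injective if $\ba\leq\bb$, and is surjective if $\ba\geq\bb$.
\end{introtheorem}

When all the differences $b_c-a_c$ are equal, the maps $\alpha_{\ba,\bb}$ turn out to be the weight components of a single $GL_r$-equivariant map. Passing to its isotypic components, we obtain inclusions for all Schur functors.

\begin{introtheorem}\label{thm:schur}
Let $\lambda$ be a non-empty Young diagram, let $r\geq\lambda_1$ and $k\geq0$, and let $\mu$ be obtained by placing $k$ rows of length $r$ on top of $\lambda$. Then for every $m\geq1$ there is an embedding of $SL_2$-representations
$$\bS_\lambda\big(V_{m\abs{\mu}-k-1}\big)\hookrightarrow\bS_\mu\big(V_{m\abs{\lambda}+k-1}\big).$$
\end{introtheorem}

Let $PP(r,u,w;q)$ be the generating function, by volume, of the plane partitions in an $r\times u\times w$ box. For rectangular $\lambda$, Theorem \ref{thm:schur} implies that
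$$PP(r,v,hu;q)-PP(r,u,hv;q)$$
is symmetric and unimodal with non-negative coefficients whenever $u\leq v$ and $r$ divides $h+1$ (Corollary \ref{cor:pp}). For $r=1$ this is the divisible case of the Bergeron--Zanello conjecture.

Both theorems are deduced from the case $\ba=\bb=(1,\dots,1)$, where we compute the determinant.

\begin{introtheorem}\label{thm:det}
Let $N,m\geq1$, $M=mN$ and $B=\{0,\dots,M-1\}^N$. Let $A=(A_{\eta\nu})_{\eta,\nu\in B}$ be the matrix defined by
$$\prod_{i,j=1}^N(1-x_iy_j)^{m-\delta_{ij}}=\sum_{\eta,\nu\in B}A_{\eta\nu}\,x^\eta y^\nu .$$
Then
$$\det A=\prod_{l=0}^{N}\ \prod_{\substack{1\leq w<M\\ w\neq ml}}(w-ml)^{e(w,l)}\cdot\prod_{i=2}^N\Big(-\frac{i-1}{N-i+1}\Big)^{\gamma_i},$$
where $e(w,l)=N\binom{N}{l}w^{l-1}(M-w)^{N-l}(ml-w)$, and $\gamma_i$ is the number of $\eta\in B$ with at least $i$ entries greater than or equal to $m(N-i+1)$. In particular, $A$ is invertible.
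\end{introtheorem}

The polynomial in Theorem \ref{thm:det} is the value at $\theta=-m$ of Sahi's Cauchy kernel, which is diagonal in the basis of nonsymmetric Jack polynomials with parameter $\theta$. This alone does not determine its rank. The Jack polynomials can have poles at $\theta=-m$, and for generic $\theta$ the kernel has infinite rank. We therefore construct a family of kernels depending on two parameters $(\theta,u)$, in which the bound on the degrees is independent of $\theta$. The Cauchy kernels form one line in the $(\theta,u)$-plane, and the kernels supported on $B\times B$ form another. The family is regular where the two lines meet, and we compute the determinant along the second line.

We should say what is not proved here. We obtain no new cases of the Bergeron--Zanello conjecture itself, and we do not determine the rank of $\alpha_{\ba,\bb}$ for incomparable $\ba,\bb$. As far as we know, the statements above for $r>1$ have been neither proved nor formulated as conjectures before.

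\subsection{Structure of the paper}

Section \ref{sec:notation} fixes the notation, and restates Theorem \ref{thm:max_rank} in terms of a polynomial in two sets of variables. Section \ref{sec:jack} collects the known results on nonsymmetric Jack polynomials and Dunkl operators which we need.

In Section \ref{sec:family} we define the two-parameter family of kernels, and in Section \ref{sec:det} we use it to prove Theorem \ref{thm:det}.

In Section \ref{sec:max_rank} we deduce Theorem \ref{thm:max_rank}. In Section \ref{sec:schur} we prove Theorem \ref{thm:schur} and give the applications to characters.

\section{Notation and conventions}\label{sec:notation}

We work over $\bC$, except in Remark \ref{rmk:char_p}.

\subsection{Young diagrams and compositions}

\begin{notation}
\mbox{}
\begin{itemize}
\item For a Young diagram $\lambda$ we write $\abs{\lambda}$ for its size and $\lambda'$ for its transpose, and we put $n(\lambda)=\sum_i(i-1)\lambda_i$. The Schur functor $\bS_\lambda$ is a symmetric power if $\lambda$ is a row, and an exterior power if $\lambda$ is a column.
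\item A composition is an element $\eta\in\bZ_{\geq0}^N$. Its weakly decreasing rearrangement is denoted by $\eta^+$. The cells of $\eta$ are the pairs $(i,j)$ with $1\leq j\leq\eta_i$.
\item Following \cite{KS}, the arm and the leg of a cell $s=(i,j)$ of $\eta$ are
\begin{align*}
\arm(s)&=\eta_i-j,\\
\leg(s)&=\#\{p>i\mid j\leq\eta_p\leq\eta_i\}+\#\{p<i\mid j\leq\eta_p+1\leq\eta_i\}.
\end{align*}
\end{itemize}
\end{notation}

\begin{example}
Let $\eta=(1,0,3,2)$. The cell $(3,1)$ has arm $2$ and leg $3$, and the cell $(3,2)$ has arm $1$ and leg $2$.
\end{example}

\subsection{Binary forms}\label{ssec:forms}

We identify $V_d$ with the space of polynomials of degree at most $d$ in one variable. Then $V_d^{\otimes a}$ consists of the polynomials in $x_1,\dots,x_a$ of degree at most $d$ in each variable, and $\Sym^aV_d$ is the subspace of symmetric ones. Put $\Delta(x)=\prod_{i<j}(x_i-x_j)$. We will use the following standard facts.
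\begin{enumerate}
\item A product of differences $x_i-x_j$, in which $x_i$ occurs exactly $d_i$ times, is an $SL_2$-invariant element of $\bigotimes_iV_{d_i}$.
\item The image of the antisymmetrizer on $V_{d+a-1}^{\otimes a}$ is $\Lambda^aV_{d+a-1}=\Delta(x)\cdot\Sym^aV_d$.
\item Evaluation at the form $\prod_{i=1}^a(t-x_i)$ identifies the homogeneous polynomial functions of degree $d$ on $V_a$ with $\Sym^aV_d$. This identification is compatible with products.
\end{enumerate}

\subsection{Kernels and their slices}

Let $X$ and $Y$ be finite-dimensional spaces of polynomials in variables $x$ and $y$ respectively. We call an element $K(x,y)\in X\otimes Y$ a kernel. Its \emph{slices} are the elements of $X$ obtained by substituting complex numbers for the variables $y$. Evaluations at points span $Y^*$, so the following conditions are equivalent:
\begin{itemize}
\item the slices of $K$ span $X$;
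\item the map $Y^*\to X$ given by $K$ is surjective;
\item the map $X^*\to Y$ given by $K$ is injective.
\end{itemize}

\begin{definition}
Take variables $x_{c,i}$ $(1\leq i\leq a_c)$ and $y_{c,j}$ $(1\leq j\leq b_c)$ for $c=1,\dots,r$, and put
$$K_{\ba,\bb}(x,y)=\prod_{c,c'=1}^r\ \prod_{i,j}(x_{c,i}-y_{c',j})^{m-\delta_{cc'}},\qquad X_{\ba,\bb}=\bigotimes_{c=1}^r\Sym^{a_c}V_{m\abs{\bb}-b_c}.$$
Then $K_{\ba,\bb}\in X_{\ba,\bb}\otimes X_{\bb,\ba}$. We also write $\Delta_\ba(x)=\prod_c\Delta(x_{c,1},\dots,x_{c,a_c})$.
\end{definition}

\begin{lemma}\label{lem:alpha_is_kernel}
The map $\alpha_{\ba,\bb}$ can be identified with the map $X_{\ba,\bb}^*\to X_{\bb,\ba}$ given by $K_{\ba,\bb}$.
\end{lemma}

\begin{proof}
Every polynomial function of multidegree $\ba$ in forms $F_c\in V_{m\abs{\bb}-b_c}$ can be written as $\ell\big(\prod_{c,i}F_c(x_{c,i})\big)$ for a unique $\ell\in X_{\ba,\bb}^*$. By \ref{ssec:forms}(3), the target of $\alpha_{\ba,\bb}$ is identified with $X_{\bb,\ba}$ by substituting $g_c(t)=\prod_j(t-y_{c,j})$. For these $g_c$ and for $F_c=G^m/g_c$, we have $\prod_{c,i}F_c(x_{c,i})=K_{\ba,\bb}(x,y)$.
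\end{proof}

\section{Nonsymmetric Jack polynomials and Dunkl operators}\label{sec:jack}

The results of this section are taken from \cite{O}, \cite{KS}, \cite{S}, \cite{BF} and \cite{DJO}. The number $N$ of variables is fixed, and $\theta$ is an indeterminate. The Jack parameter $\alpha$ of \cite{KS}, \cite{S} and \cite{BF} equals $1/\theta$.

\subsection{Nonsymmetric Jack polynomials}

Let $s_{ij}$ be the transposition of $x_i$ and $x_j$. The Cherednik operators
$$Y_i=x_i\partial_i+\theta\Big(\sum_{j<i}\frac{x_i}{x_i-x_j}(1-s_{ij})+\sum_{j>i}\frac{x_j}{x_i-x_j}(1-s_{ij})+1-i\Big)$$
commute with each other and preserve the degree. Their matrices in the basis of monomials have entries in $\bZ[\theta]$.

\begin{theorem}[\cite{O}, \cite{KS}]\label{thm:jack}
There is a basis $\{E_\eta\}$ of $\bQ(\theta)[x_1,\dots,x_N]$, indexed by compositions, with the following properties.
\begin{enumerate}
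\item $E_\eta$ is the sum of $x^\eta$ and a linear combination of monomials $x^\nu$ with $\nu\prec\eta$. Here $\prec$ is a partial order on compositions of a given size, and $\nu\prec\eta$ implies $\nu^+\leq\eta^+$ in the dominance order.
\item $E_\eta$ is an eigenvector of $Y_1,\dots,Y_N$. Up to order, the eigenvalues are $\eta_i^+-\theta(i-1)$ for $i=1,\dots,N$.
\end{enumerate}
\end{theorem}

\subsection{The Cauchy identity}

\begin{notation}\label{notn:weights}
For a composition $\eta$ and an indeterminate $u$, put
$$\omega_\eta=\prod_{s\in\eta}\frac{\arm(s)+1+\theta(\leg(s)+1)}{\arm(s)+1+\theta\leg(s)},\qquad [u]_\eta=\prod_{(i,j)\in\eta^+}\big(u+j-1-\theta(i-1)\big).$$
In the notation of \cite{S} and \cite{BF}, we have $\omega_\eta=d_\eta/d'_\eta$ and $[1+N\theta]_\eta=\theta^{\abs{\eta}}e_\eta$.
\end{notation}

\begin{theorem}[Sahi, \cite{S}]\label{thm:cauchy}
The following identity of formal power series holds:
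$$\prod_{i,j=1}^N(1-x_iy_j)^{-\theta-\delta_{ij}}=\sum_\eta\omega_\eta\,E_\eta(x)E_\eta(y).$$
\end{theorem}

\subsection{The Dunkl kernel}

The Dunkl operators
$$D_i=\partial_i+\theta\sum_{j\neq i}\frac{1-s_{ij}}{x_i-x_j}$$
commute, and define the pairing $\langle f,g\rangle_\theta=\big(f(D_1,\dots,D_N)\,g\big)(0)$ on polynomials. Homogeneous polynomials of different degrees are orthogonal for it.

\begin{theorem}[Baker, Forrester, {\cite[Section 3]{BF}}]\label{thm:dunkl_kernel}
The series
$$\mathcal{E}(x,y)=\sum_\eta\frac{\omega_\eta}{[1+N\theta]_\eta}\,E_\eta(x)E_\eta(y)$$
satisfies $D_i^{(y)}\mathcal{E}=x_i\,\mathcal{E}$ for all $i$, where $D_i^{(y)}$ acts in the variables $y$.
\end{theorem}

\begin{theorem}[Dunkl, de Jeu, Opdam, \cite{DJO}]\label{thm:singular}
For a complex value of $\theta$, the pairing $\langle\,,\rangle_\theta$ is degenerate if and only if $\theta=-j/d$, where $2\leq d\leq N$, $j\geq1$ and $d\nmid j$. In particular, it is non-degenerate for every integer $\theta$.
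\end{theorem}

\section{A two-parameter family of kernels}\label{sec:family}

In this section and the next we fix $N,m\geq1$, and $M$ and $B$ are as in Theorem \ref{thm:det}. Let $R\subset\bQ(\theta)$ be the ring of rational functions without a pole at $\theta=-m$.

\subsection{Definition and regularity}

\begin{definition}
We define
\begin{equation}\label{eq:family}
\mathcal{F}_u(x,y)=\sum_\eta\frac{[u]_\eta}{[1+N\theta]_\eta}\,\omega_\eta\,E_\eta(x)E_\eta(y).
\end{equation}
\end{definition}

This is a nonsymmetric version of the hypergeometric series ${}_1F_0$ in two sets of variables (cf. \cite{Y}). Its individual terms can have poles at $\theta=-m$. We will show that the sum has none.

\begin{lemma}\label{lem:E_regular}
The coefficient of each monomial $x^\eta y^\nu$ in $\mathcal{E}$ belongs to $R$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:dunkl_kernel}, $f(D^{(y)})\mathcal{E}=f(x)\mathcal{E}$ for every polynomial $f$. Setting $y=0$ gives $\langle f,\mathcal{E}(x,\cdot)\rangle_\theta=f(x)$. Thus, in each degree, the matrix of coefficients of $\mathcal{E}$ is inverse to the Gram matrix of $\langle\,,\rangle_\theta$ in the basis of monomials. The Gram matrix has entries in $\bZ[\theta]$, and by Theorem \ref{thm:singular} its determinant does not vanish at $\theta=-m$.
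\end{proof}

\begin{lemma}\label{lem:T_regular}
Let $T_u$ be the linear operator defined by $T_uE_\eta=[u]_\eta E_\eta$. Its matrix in the basis of monomials has entries in $\bQ[\theta,u]$.
\end{lemma}

\begin{proof}
Fix a degree $d$, and let $\abs{\eta}=d$. For a cell $s=(i,j)$ of $\eta^+$ put $z_s=j-1-\theta(i-1)$, so that $[u]_\eta=\prod_s(u+z_s)$. By Newton's identities, $[u]_\eta$ is a polynomial with rational coefficients in $u$ and the power sums $\sum_sz_s^p$, $1\leq p\leq d$. This polynomial depends only on $d$.

Choose $\beta_p\in\bQ[z]$ such that $\beta_p(z+1)-\beta_p(z)=z^p$. Summing along the rows of $\eta^+$, we get
$$\sum_sz_s^p=\sum_{i=1}^N\Big(\beta_p\big(\eta_i^+-\theta(i-1)\big)-\beta_p\big(-\theta(i-1)\big)\Big).$$
By Theorem \ref{thm:jack}(2), this is the eigenvalue on $E_\eta$ of the operator $\sum_i\big(\beta_p(Y_i)-\beta_p(-\theta(i-1))\big)$. So in degree $d$ the operator $T_u$ is a polynomial with rational coefficients in $u$, $\theta$ and $Y_1,\dots,Y_N$.
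\end{proof}

\begin{proposition}\label{prop:regular}
The coefficient of each monomial $x^\eta y^\nu$ in $\mathcal{F}_u$ belongs to $R[u]$.
\end{proposition}

\begin{proof}
The series $\mathcal{F}_u$ is obtained by applying $T_u$ to $\mathcal{E}$ in the variables $x$. The claim follows from Lemmas \ref{lem:E_regular} and \ref{lem:T_regular}.
\end{proof}

\subsection{Two lines in the parameter plane}

The lines $u=1+N\theta$ and $u=1-M$ meet at the point $(\theta,u)=(-m,1-M)$. Comparing the restrictions of $\mathcal{F}_u$ to these lines gives the following.

\begin{proposition}\label{prop:det_as_limit}
The rational function
$$\Pi(\theta)=\prod_{\eta\in B}\omega_\eta\cdot\prod_{\eta\in B}\frac{[1-M]_\eta}{[1+N\theta]_\eta}$$
belongs to $R$, and $\det A=\Pi(-m)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:regular}, the series $\mathcal{F}_{1+N\theta}$ and $\mathcal{F}_{1-M}$ have coefficients in $R$, and they coincide at $\theta=-m$. By Theorem \ref{thm:cauchy}, the value of the first series at $\theta=-m$ is $\prod_{i,j}(1-x_iy_j)^{m-\delta_{ij}}$. Let $A(\theta)$ be the matrix formed by the coefficients of $x^\eta y^\nu$ in $\mathcal{F}_{1-M}$, for $\eta,\nu\in B$. Then $A(\theta)$ has entries in $R$, and $A(-m)=A$.

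It remains to show that $\det A(\theta)=\Pi(\theta)$. If $\eta\notin B$, then $\eta^+$ contains the cell $(1,M)$, and hence $[1-M]_\eta=0$. So for $u=1-M$ the sum \eqref{eq:family} runs over $\eta\in B$ only.

If $\eta\in B$ and $\nu\prec\eta$, then $\nu_1^+\leq\eta_1^+<M$, so $\nu\in B$. By Theorem \ref{thm:jack}(1), we can thus write $E_\eta=\sum_{\nu\in B}U_{\eta\nu}x^\nu$ for $\eta\in B$, with a unitriangular matrix $U$ over $\bQ(\theta)$. Consequently $A(\theta)=U^tHU$, where $H$ is the diagonal matrix with entries $\omega_\eta[1-M]_\eta/[1+N\theta]_\eta$. Taking determinants completes the proof.
\end{proof}

\begin{remark}
Diagonalizing a form for generic parameters and then specializing its determinant is the familiar method of Shapovalov and Jantzen. For its use with nonsymmetric Jack polynomials in the theory of rational Cherednik algebras, see \cite{G}.
\end{remark}

\section{The determinant}\label{sec:det}

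We now evaluate each of the two products in Proposition \ref{prop:det_as_limit} at $\theta=-m$.

\subsection{Counting cells with a given arm and leg}

\begin{lemma}\label{lem:count}
Let $1\leq w<M$ and $0\leq l\leq N-1$. The number of pairs $(\eta,s)$, where $\eta\in B$ and $s$ is a cell of $\eta$ with $\arm(s)+1=w$ and $\leg(s)=l$, equals
$$\kappa(w,l)=N\binom{N-1}{l}w^l(M-w)^{N-l}.$$
\end{lemma}

\begin{proof}
There are $N$ choices for the row $i$ of $s$, and $M-w$ choices for $\eta_i\in\{w,\dots,M-1\}$. These determine the column $j=\eta_i-w+1$ of $s$.

An index $p>i$ contributes to the leg exactly when $\eta_p\in\{j,\dots,\eta_i\}$, and an index $p<i$ contributes exactly when $\eta_p\in\{j-1,\dots,\eta_i-1\}$. Each of these two sets consists of $w$ elements of $\{0,\dots,M-1\}$. So there are $\binom{N-1}{l}w^l(M-w)^{N-1-l}$ choices for the remaining entries of $\eta$.
\end{proof}

\begin{corollary}\label{cor:first_product}
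With $e(w,l)$ as in Theorem \ref{thm:det}, we have
$$\prod_{\eta\in B}\omega_\eta=\prod_{l=0}^N\ \prod_{\substack{1\leq w<M\\ w\neq ml}}(w+\theta l)^{e(w,l)}.$$
\end{corollary}

\begin{proof}
Put $\kappa(w,-1)=\kappa(w,N)=0$. By Lemma \ref{lem:count} and the definition of $\omega_\eta$, the left hand side is the product of the factors $(w+\theta l)^{\kappa(w,l-1)-\kappa(w,l)}$ over all $1\leq w<M$ and $0\leq l\leq N$. Since $N\binom{N-1}{l-1}=l\binom{N}{l}$ and $N\binom{N-1}{l}=(N-l)\binom{N}{l}$, we obtain
\begin{align*}
\kappa(w,l-1)-\kappa(w,l)&=\binom{N}{l}w^{l-1}(M-w)^{N-l}\big(l(M-w)-(N-l)w\big)\\
&=\binom{N}{l}w^{l-1}(M-w)^{N-l}(lM-Nw).
\end{align*}
As $M=mN$, this equals $e(w,l)$. It vanishes for $w=ml$, so these factors can be omitted.
\end{proof}

Thus the factors which vanish at $\theta=-m$ are precisely the ones which cancel.

\subsection{Proof of the determinant formula}

\begin{lemma}\label{lem:second_product}
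Let $\eta\in B$. At $\theta=-m$, the function $[1-M]_\eta/[1+N\theta]_\eta$ is regular, and its value is
$$\prod_{\substack{2\leq i\leq N\\ \eta_i^+\geq m(N-i+1)}}\Big(-\frac{i-1}{N-i+1}\Big).$$
\end{lemma}

\begin{proof}
The cell $(i,j)$ of $\eta^+$ contributes the factor
$$\frac{j-M-\theta(i-1)}{j+\theta(N-i+1)}.$$
At $\theta=-m$, both the numerator and the denominator equal $j-m(N-i+1)$. If this number is non-zero, the factor takes the value $1$.

Assume $j=m(N-i+1)$. Then $i\geq2$, because $j<M$. The numerator is $-(i-1)(\theta+m)$ and the denominator is $(N-i+1)(\theta+m)$, so the factor is the constant $-(i-1)/(N-i+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Substitute Corollary \ref{cor:first_product} and Lemma \ref{lem:second_product} into Proposition \ref{prop:det_as_limit}. The number of $\eta\in B$ with $\eta_i^+\geq m(N-i+1)$ is $\gamma_i$, so we obtain the stated formula. All its factors are non-zero.
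\end{proof}

\begin{example}
Let $N=m=2$. The matrix $A$ is block diagonal with respect to the degree. Its blocks in degrees $1$, $2$ and $3$ are
$$-\begin{pmatrix}1&2\\2&1\end{pmatrix},\qquad\begin{pmatrix}0&2&1\\2&5&2\\1&2&0\end{pmatrix},\qquad-\begin{pmatrix}0&0&1&0\\0&4&4&1\\1&4&4&0\\0&1&0&0\end{pmatrix},$$
with determinants $-3$, $3$ and $1$. The blocks in degrees $5$ and $4$ repeat the first two, and those in degrees $0$ and $6$ equal $(1)$. So $\det A=81$. In Theorem \ref{thm:det}, the factors different from $1$ are $2^{-8}$ and $3^{-2}$ (for $l=0$), and $(-3)^6$ and $(-2)^8$ (for $l=2$). Their product is again $81$.
\end{example}

\section{Maximal rank}\label{sec:max_rank}

In this section we prove the following statement.

\begin{theorem}\label{thm:slices}
If $\ba\leq\bb$, then the slices of $K_{\ba,\bb}$ span $X_{\ba,\bb}$.
\end{theorem}

We may assume that $\abs{\ba}\geq1$, since otherwise $K_{\ba,\bb}=1$ and $X_{\ba,\bb}=\bC$. We first treat the case $\bb=\ba$, and then increase the entries of $\bb$ one at a time.

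\subsection{The case of equal degrees}

\begin{proposition}\label{prop:square}
The slices of $K_{\ba,\ba}$ span $X_{\ba,\ba}$.
\end{proposition}

\begin{proof}
Put $N=\abs{\ba}$, and number the variables $x_{c,i}$ and $y_{c,i}$ by $1,\dots,N$ in the same way. Consider
$$K(x,y)=\prod_{p,p'=1}^N(x_p-y_{p'})^{m-\delta_{pp'}}.$$
Replacing each $y_p$ by $1/y_p$ and clearing denominators turns $K$, up to sign, into the polynomial of Theorem \ref{thm:det}. So the matrix of coefficients of $K$ is $\pm A$ with its columns permuted. It follows that the slices of $K$ span $V_{mN-1}^{\otimes N}$.

Let $\mathrm{Alt}$ be the antisymmetrizer of the subgroup $S_{a_1}\times\dots\times S_{a_r}\subset S_N$, acting on the variables $x$. By \ref{ssec:forms}(2), it maps $V_{mN-1}^{\otimes N}$ onto $\Delta_\ba(x)\cdot X_{\ba,\ba}$. Hence this space is spanned by the slices of $\mathrm{Alt}(K)$. By Cauchy's determinant formula,
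$$\mathrm{Alt}(K)=\prod_{p,p'}(x_p-y_{p'})^m\cdot\prod_{c=1}^r\det\Big(\frac{1}{x_{c,i}-y_{c,j}}\Big)_{i,j}=\pm\Delta_\ba(x)\,\Delta_\ba(y)\,K_{\ba,\ba}(x,y).$$
So every slice of $\mathrm{Alt}(K)$ is a scalar multiple of $\Delta_\ba(x)$ times a slice of $K_{\ba,\ba}$, and the claim follows.
\end{proof}

\subsection{Raising the degrees}

We use the following standard form of the Castelnuovo--Mumford lemma.

\begin{lemma}\label{lem:koszul}
Let $\cL$ and $\cM$ be line bundles on a projective variety $Z$, and let $J\subset H^0(Z,\cM)$ be a subspace without base points. If $H^i(Z,\cL\otimes\cM^{-i})=0$ for $1\leq i\leq\dim Z$, then $J\cdot H^0(Z,\cL)=H^0(Z,\cL\otimes\cM)$.
\end{lemma}

\begin{proof}
Since $J$ has no base points, the Koszul complex
$$\dots\to\Lambda^3J\otimes\cL\otimes\cM^{-2}\to\Lambda^2J\otimes\cL\otimes\cM^{-1}\to J\otimes\cL\to\cL\otimes\cM\to0$$
is exact. Break it into short exact sequences. The hypothesis then shows, by descending induction, that the kernel of $J\otimes\cL\to\cL\otimes\cM$ has no first cohomology.
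\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slices}]
We argue by induction on $\abs{\bb}$, the base being Proposition \ref{prop:square}. Assume the statement holds for some $\bb\geq\ba$, and let $\bb'$ be obtained from $\bb$ by adding $1$ to the entry $b_c$. Denoting the new variable by $t$, we have
$$K_{\ba,\bb'}=K_{\ba,\bb}\cdot\sigma_t,\qquad\sigma_t=\prod_{c',i}(x_{c',i}-t)^{m-\delta_{cc'}}.$$
So the slices of $K_{\ba,\bb'}$ span the space $J\cdot X_{\ba,\bb}$, where $J$ is the span of the $\sigma_t$, $t\in\bC$.

Let $Z=\prod_{c'}\bP(V_{a_{c'}})$, a product of projective spaces of total dimension $\abs{\ba}$. Let $\cL$ and $\cM$ be the line bundles on $Z$ whose degrees on the factor $c'$ are $m\abs{\bb}-b_{c'}$ and $m-\delta_{cc'}$ respectively. By \ref{ssec:forms}(3),
$$X_{\ba,\bb}=H^0(Z,\cL),\qquad X_{\ba,\bb'}=H^0(Z,\cL\otimes\cM),\qquad J\subset H^0(Z,\cM).$$
Up to sign, $\sigma_t$ is the section which sends $(f_1,\dots,f_r)$ to the value at $t$ of the form $(f_1\cdots f_r)^m/f_c$. This form is non-zero at every point of $Z$, so $J$ has no base points.

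For $1\leq i\leq\abs{\ba}$, the degree of $\cL\otimes\cM^{-i}$ on the factor $c'$ is at least
$$m\abs{\bb}-b_{c'}-m\abs{\ba}=m\big(\abs{\bb}-\abs{\ba}\big)-(b_{c'}-a_{c'})-a_{c'}\geq-a_{c'}.$$
Here we used that $0\leq b_{c'}-a_{c'}\leq\abs{\bb}-\abs{\ba}$. A line bundle of degree at least $-a$ on $\bP^a$ has no higher cohomology. By the K\"unneth formula, the same holds for $\cL\otimes\cM^{-i}$. Lemma \ref{lem:koszul} now gives $J\cdot X_{\ba,\bb}=X_{\ba,\bb'}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max_rank}]
For $\ba\leq\bb$, injectivity follows from Theorem \ref{thm:slices} and Lemma \ref{lem:alpha_is_kernel}. Since $K_{\ba,\bb}(x,y)=\pm K_{\bb,\ba}(y,x)$, the map $\alpha_{\ba,\bb}$ is, up to sign, the transpose of $\alpha_{\bb,\ba}$. This gives surjectivity for $\ba\geq\bb$.
\end{proof}

\begin{remark}\label{rmk:char_p}
The formula of Theorem \ref{thm:det} involves only non-zero integers of absolute value less than $M$. So the integer $\det A$ is not divisible by any prime $p\geq M$. The other steps in the proof of Theorem \ref{thm:slices} do not depend on the characteristic. Hence that theorem holds over any algebraically closed field of characteristic $p\geq m\abs{\ba}$, with $X_{\ba,\bb}$ understood as a space of symmetric polynomials.
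\end{remark}

\section{Schur functors}\label{sec:schur}

Fix $a\geq1$ and $k\geq0$, and put
$$b=a+rk,\qquad d=mb-k-1,\qquad d'=ma+k-1 .$$
Let $W=\bC^r$, with basis $e_1,\dots,e_r$ and dual basis $e_1^*,\dots,e_r^*$.

\subsection{An equivariant kernel}

Consider the representations
$$P=\Lambda^a(W^*\otimes V_d),\qquad Q=\Lambda^b(W\otimes V_{d'})$$
of $GL(W)\times SL_2$. We view an element of $P$ as a function of pairs $(v_i,x_i)\in W\times\bC$, $1\leq i\leq a$. Such a function is antisymmetric in these pairs, linear in each $v_i$, and polynomial of degree at most $d$ in each $x_i$. In the same way, elements of $Q$ are functions of pairs $(\phi_j,y_j)\in W^*\times\bC$, $1\leq j\leq b$.

Let $\abs{\ba}=a$, and put $\bb=\ba+(k,\dots,k)$. An element of $P$ of weight $-\ba$ is determined by its value on the sequence $(v_i)$ consisting of $a_1$ copies of $e_1$, then $a_2$ copies of $e_2$, and so on. This value can be any element of $\bigotimes_c\Lambda^{a_c}V_d$. We have $d-a_c+1=mb-b_c$ and $d'-b_c+1=ma-a_c$. So \ref{ssec:forms}(2) identifies the weight spaces as follows:
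\begin{equation}\label{eq:weights}
P_{-\ba}=\Delta_\ba(x)\cdot X_{\ba,\bb},\qquad Q_{\bb}=\Delta_\bb(y)\cdot X_{\bb,\ba}.
\end{equation}

\begin{definition}
Let $C$ be the $b\times b$ matrix whose $j$-th row consists of the entries
$$\frac{\phi_j(v_i)}{x_i-y_j}\quad(1\leq i\leq a),\qquad\phi_j(e_c)\,y_j^{p}\quad(1\leq c\leq r,\ 0\leq p<k).$$
We put $\mathcal{K}=\det C\cdot\prod_{i,j}(x_i-y_j)^m$.
\end{definition}

\begin{lemma}\label{lem:equivariant}
The function $\mathcal{K}$ belongs to $P\otimes Q$. It is $SL_2$-invariant, and $GL(W)$ acts on it by the character $\det^k$. Under the identifications \eqref{eq:weights}, its component in $P_{-\ba}\otimes Q_\bb$ is
$$\pm\Delta_\ba(x)\,\Delta_\bb(y)\,K_{\ba,\bb}(x,y).$$
\end{lemma}

\begin{proof}
The function $\mathcal{K}$ is linear in each $v_i$ and each $\phi_j$. It is antisymmetric in the pairs $(v_i,x_i)$, which index columns of $C$, and in the pairs $(\phi_j,y_j)$, which index its rows.

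Let $g\in GL(W)$. Replacing $v_i$ by $g^{-1}v_i$ and $\phi_j$ by $\phi_j\circ g$ does not change the first $a$ columns of $C$. For each $p$, it multiplies the $r$ columns containing $y_j^p$ on the right by the matrix of $g$. So $g\cdot\mathcal{K}=\det(g)^k\,\mathcal{K}$.

Now let all the $v_i$ and $\phi_j$ be basis vectors, with $e_c$ occurring $a_c$ times and $e_c^*$ occurring $b_c$ times. After a permutation of rows and columns, $C$ is block diagonal, with blocks of size $b_c\times(a_c+k)$. So $\det C=0$ unless $b_c=a_c+k$ for all $c$. In the latter case the $c$-th block is a Cauchy--Vandermonde matrix, with determinant
$$\pm\frac{\Delta(x_{c,1},\dots,x_{c,a_c})\,\Delta(y_{c,1},\dots,y_{c,b_c})}{\prod_{i,j}(x_{c,i}-y_{c,j})}.$$
(This classical formula follows from Cauchy's determinant of size $b_c$ by sending $k$ of the variables $x$ to infinity, one after another.) We obtain the stated expression for the component.

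This expression is a product of differences, in which each variable $x$ occurs $d$ times and each variable $y$ occurs $d'$ times. Hence $\mathcal{K}\in P\otimes Q$, and $\mathcal{K}$ is $SL_2$-invariant by \ref{ssec:forms}(1).
\end{proof}

\subsection{Passing to isotypic components}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
Take $a=\abs{\lambda}$, so that $b=\abs{\mu}$. By Lemma \ref{lem:equivariant}, the kernel $\mathcal{K}$ defines a morphism of representations of $GL(W)\times SL_2$
$$Q^*\otimes(\det W)^{k}\longrightarrow P .$$
By Theorem \ref{thm:slices} and \eqref{eq:weights}, its image contains every weight space $P_{-\ba}$. So this morphism is surjective.

The skew Cauchy formula (see \cite[Chapter I, Section 4]{M}) gives
$$P\cong\bigoplus_{\abs{\tau}=a,\ \tau_1\leq r}\bS_{\tau'}W^*\otimes\bS_\tau V_d,\qquad Q^*\cong\bigoplus_{\abs{\rho}=b,\ \rho_1\leq r}\bS_{\rho'}W^*\otimes(\bS_\rho V_{d'})^* .$$
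The irreducible representation $\bS_{\rho'}W^*\otimes(\det W)^k$ is isomorphic to $\bS_{\lambda'}W^*$ exactly when $\rho'_c=\lambda'_c+k$ for $c=1,\dots,r$, that is, when $\rho=\mu$. Taking the multiplicity spaces of $\bS_{\lambda'}W^*$, we obtain an $SL_2$-equivariant surjection $(\bS_\mu V_{d'})^*\to\bS_\lambda V_d$. Finite-dimensional representations of $SL_2$ are self-dual, so its transpose is the required embedding.
\end{proof}

\begin{example}
Let $m=k=1$ and $r=3$, and take
$$\lambda=\yng(2,1)\ ,\qquad\mu=\yng(3,2,1)\ .$$
Then $d=4$ and $d'=3$, and
\begin{align*}
\bS_\lambda V_4&\cong V_{10}\oplus V_8\oplus V_6\oplus V_4^{\oplus2}\oplus V_2,\\
\bS_\mu V_3&\cong V_{10}\oplus V_8^{\oplus2}\oplus V_6^{\oplus2}\oplus V_4^{\oplus3}\oplus V_2^{\oplus2}.
\end{align*}
\end{example}

\subsection{Characters and plane partitions}

\begin{notation}
For a Young diagram $\lambda$ with at most $d+1$ rows, put
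$$\chi_{\lambda,d}(q)=q^{-n(\lambda)}s_\lambda(1,q,\dots,q^d),$$
where $s_\lambda$ is the Schur polynomial. This is a polynomial in $q$ of degree $D=\abs{\lambda}d-2n(\lambda)$, and the character of $\bS_\lambda V_d$ is $z^{-D}\chi_{\lambda,d}(z^2)$.
\end{notation}

\begin{corollary}\label{cor:unimodal}
In the setting of Theorem \ref{thm:schur}, the polynomial
$$\chi_{\mu,\,m\abs{\lambda}+k-1}(q)-\chi_{\lambda,\,m\abs{\mu}-k-1}(q)$$
has non-negative coefficients, which form a symmetric unimodal sequence.
\end{corollary}

\begin{proof}
We keep the notation $a=\abs{\lambda}$, $b=\abs{\mu}$. Since $n(\mu)=r\binom{k}{2}+ka+n(\lambda)$ and $b=a+rk$, we have
$$bd'-2n(\mu)=mab+a(k-1)-2ka-2n(\lambda)=ad-2n(\lambda).$$
So the two polynomials have the same degree $D$. By Theorem \ref{thm:schur}, their difference is the normalized character of a representation of $SL_2$. It is therefore a sum of polynomials of the form $q^j+q^{j+1}+\dots+q^{D-j}$.
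\end{proof}

\begin{corollary}\label{cor:pp}
Let $r,u,v,h$ be positive integers such that $u\leq v$ and $r$ divides $h+1$. Then the polynomial
$$PP(r,v,hu;q)-PP(r,u,hv;q)$$
has non-negative coefficients, which form a symmetric unimodal sequence.
\end{corollary}

\begin{proof}
If $\lambda$ is a rectangle with $u$ rows of length $r$, then $\chi_{\lambda,u+w-1}(q)=PP(r,u,w;q)$ (see \cite[Section 7.21]{St}). Apply Corollary \ref{cor:unimodal} to this $\lambda$, with $k=v-u$ and $m=(h+1)/r$. Then $\mu$ is a rectangle with $v$ rows of length $r$, and
$$m\abs{\mu}-k-1=u+hv-1,\qquad m\abs{\lambda}+k-1=v+hu-1 .\qedhere$$
\end{proof}

\begin{remark}
The two polynomials in Corollary \ref{cor:pp} agree in degrees at most $u$, where both count all plane partitions with a bound $r$ in one direction. It would be interesting to know whether the condition $r\mid h+1$ can be removed.
\end{remark}

\end{document}
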